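\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Blow-up for a Higher-order Water Wave Model]{Finite-time Blow-up for Higher-order Unidirectional Water Wave Models without Hamiltonian Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Water wave models, fifth-order KdV--BBM equation, global well-posedness, blow-up, solitary waves}

\begin{abstract}
The fifth-order KdV--BBM equation of Bona, Carvajal, Panthee and Scialom is known to be globally well-posed in $H^s(\R)$, $s\ge1$, when one of its coefficients takes the Hamiltonian value $\gamma=\frac7{48}$. It is shown that this hypothesis cannot be removed. If the regularizing coefficients satisfy $\gamma_1^2<4\delta_1$, then for every $\gamma\ne\frac7{48}$ there are smooth, compactly supported data whose solution blows up in finite time. In this range, global well-posedness is therefore equivalent to $\gamma=\frac7{48}$. The singular solution is a solitary wave that amplifies itself and escapes to infinity. Blow-up of this form is possible if and only if $\gamma\ne\frac7{48}$ and $\gamma_1^2<4\delta_1$.
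\end{abstract}

\maketitle

\section{Introduction}

Small-amplitude long waves travelling in one direction on a layer of water are described, to first order, by the KdV and BBM equations. To follow such waves over longer distances, Bona, Carvajal, Panthee and Scialom \cite{BCPS} carried the approximation one order further and obtained the family of models
\begin{equation}\label{model}
\begin{split}
\eta_t+\eta_x&-\gamma_1\eta_{xxt}+\gamma_2\eta_{xxx}+\delta_1\eta_{xxxxt}+\delta_2\eta_{xxxxx}\\
&+\frac34(\eta^2)_x+\gamma(\eta^2)_{xxx}-\frac7{48}(\eta_x^2)_x-\frac18(\eta^3)_x=0 .
\end{split}
\end{equation}
Here $\eta(x,t)$ is the elevation of the free surface, $x\in\R$, and $\gamma_1,\delta_1>0$. The coefficients depend on modeling parameters that do not affect the formal accuracy. The choice among these models thus rests on their mathematical properties.

In \cite{BCPS}, the initial-value problem for \eqref{model} is shown to be locally well-posed in $H^s(\R)$ for $s\ge1$, and globally well-posed for $s\ge\frac32$ provided that $\gamma=\frac7{48}$. For this value the equation is Hamiltonian. The restriction enters through the identity
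\begin{equation}\label{energy}
\frac{d}{dt}\,\frac12\int_\R\big(\eta^2+\gamma_1\eta_x^2+\delta_1\eta_{xx}^2\big)\,dx=\Big(\gamma-\frac7{48}\Big)\int_\R\eta_x^3\,dx .
\end{equation}

The question of regularity has since been settled. Carvajal and Panthee \cite{CP} extended global well-posedness to all $s\ge1$, again for $\gamma=\frac7{48}$, and proved ill-posedness for $s<1$. Bona, Chen and Guillop\'e \cite{BCG} obtained time-independent $H^1$-bounds in the Hamiltonian case when $\delta_2>\delta_1$ and the data are not too large. There are also theories for periodic data \cite{CPP}, analytic data \cite{CP2} and data in modulation spaces \cite{CP3}. To our knowledge, neither global well-posedness nor its failure has been established for any $\gamma\ne\frac7{48}$.

Our purpose is to show that the restriction on $\gamma$ belongs to the equation and not to the method. When $\gamma_1^2<4\delta_1$, every value $\gamma\neq\frac7{48}$ admits blow-up in finite time. The singularity is not a breaking wave. It is a solitary wave of fixed width whose amplitude grows like $(T-t)^{-1}$ and which reaches $x=-\infty$ at time $T$. When $\gamma_1^2\ge4\delta_1$, we prove that no singularity of this form exists. Whether another kind can occur in that range is not decided here.

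The proof draws on several established ideas. The profile of the wave is found by shooting, a method developed at length for fourth-order equations by Peletier and Troy \cite{PT}. It is made nondegenerate by using the spiralling near a saddle-focus, in the spirit of Devaney \cite{Dev} and of Buffoni and S\'er\'e \cite{BS}. An approximate solution is built with a truncated Laplace transform, a standard device in Borel summation \cite{Cos}. It is corrected in an exponentially weighted space of the kind used by Pego and Weinstein \cite{PW} and Miller and Weinstein \cite{MW}. Explicit accelerating and blowing-up peakons, for a different class of equations, were found by Anco and Recio \cite{AR}.

The paper is arranged as follows. Section \ref{s2} puts the equation in a normalized form and states the results. The profile is constructed in Section \ref{s3} and the singular solution in Section \ref{s4}. Section \ref{s5} examines the restrictions on the parameters, and Section \ref{s6} contains some closing comments.

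\section{The Model Equation and the Main Results}\label{s2}

\subsection{The normalized equation}
Let $\ell=\delta_1^{1/4}$ and write
$$\eta(x,t)=u\Big(\frac{x-\delta_2t/\delta_1}{\ell},\frac{t}{8\ell}\Big).$$
With the new variables again called $x$ and $t$, equation \eqref{model} becomes
\begin{equation}\label{eq}
Mu_t=\partial_x\big(u^3+N(u)+Pu\big),\qquad M=1-p\,\partial_x^2+\partial_x^4,\qquad p=\frac{\gamma_1}{\sqrt{\delta_1}} .
\end{equation}
Here $Pu=p_0u+p_2u_{xx}$, with constants $p_0,p_2$ whose values play no role, and $N(u)=N(u,u)$, where
$$N(f,g)=-6fg-\frac{8}{\ell^2}\Big(\gamma(fg)_{xx}-\frac7{48}f_xg_x\Big).$$
The condition $\gamma_1^2<4\delta_1$ reads $p<2$. Integration by parts gives
\begin{equation}\label{kappa}
-\int u_xN(u)\,dx=\kappa\int u_x^3\,dx,\qquad \kappa=\frac8{\ell^2}\Big(\gamma-\frac7{48}\Big).
\end{equation}
Thus $E(u)=\frac12\int (u^2+pu_x^2+u_{xx}^2)\,dx$ satisfies $\frac d{dt}E(u)=\kappa\int u_x^3\,dx$ along $H^2$-solutions.

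The operator $M^{-1}$ is convolution with a kernel $G$ whose derivatives of order at most three are bounded and decay exponentially. Put $J=M^{-1}\partial_x$. Then \eqref{eq} is the ordinary differential equation
$$u_t=\mathcal F(u):=J\big(u^3+N(u)+Pu\big).$$
The map $\mathcal F$ is Lipschitz on bounded sets from $W^{1,\infty}$ to itself, and from $H^k$ to $H^{k+1}$ for integers $k\ge2$. Moreover,
\begin{equation}\label{tame}
\|\mathcal F(u)\|_{H^2}\le C\big(1+\|u\|_{W^{1,\infty}}^2\big)\|u\|_{H^1}.
\end{equation}

The following formal calculation motivates the construction. At large amplitude the cubic term dominates. The equation $Mu_t=(u^3)_x$ has the solitary waves $AQ(x+A^2t)$, where
\begin{equation}\label{ode}
Q''''-pQ''+Q=Q^3 .
\end{equation}
If a solution of \eqref{eq} stays close to this family, the energy identity suggests that
\begin{equation}\label{beta0}
\frac{dA}{dt}\approx\beta_0A^2,\qquad \beta_0=\kappa\,\frac{\int (Q')^3\,dx}{\int Q^4\,dx}.
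\end{equation}
An even profile gives $\beta_0=0$. We must therefore find a profile with $\int(Q')^3\ne0$, and then a true solution that follows it until the amplitude is infinite.

\subsection{Main results}
All solutions are real-valued. Function spaces and integrals are over $\R$ unless otherwise indicated, and $C$ denotes a constant that may change from line to line. The coefficients $\gamma_2$ and $\delta_2$ are arbitrary real numbers throughout.

\begin{theorem}\label{T1}
Assume $\gamma_1,\delta_1>0$, $\gamma_1^2<4\delta_1$ and $\gamma\ne\frac7{48}$. There exist $\eta_0\in C_c^\infty(\R)$ and $0<T<\infty$ such that the solution of \eqref{model} with initial value $\eta_0$ lies in $C([0,T);H^s)$ for every $s$ and has the form
$$\eta(x,t)=\frac{1}{T-t}\,\Phi\big(x-\xi(t)\big)+\varrho(x,t).$$
Here $\Phi$ is a nonzero Schwartz function, $(T-t)\xi(t)$ tends to a negative constant as $t\uparrow T$, and
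$$\|\varrho(\cdot,t)\|_{W^{1,\infty}}\le C,\qquad \|\varrho(\cdot,t)\|_{H^2}\le C(T-t)^{-1/2},\qquad 0\le t<T.$$
In particular, both $\|\eta(\cdot,t)\|_{L^\infty}$ and $\|\eta(\cdot,t)\|_{L^2}$ tend to infinity as $t\uparrow T$.
\end{theorem}

Together with the global theory of \cite{BCPS,CP}, this gives a classification.

\begin{theorem}\label{T2}
Assume $\gamma_1,\delta_1>0$ and $\gamma_1^2<4\delta_1$, and let $s\ge1$. The initial-value problem for \eqref{model} is globally well-posed in $H^s(\R)$ if and only if $\gamma=\frac7{48}$.
\end{theorem}

For the type of singularity in Theorem \ref{T1}, neither hypothesis can be weakened.

\begin{theorem}\label{T3}
Assume $\gamma_1,\delta_1>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] There exist $T<\infty$, a solution $\eta\in C([0,T);H^2)$ of \eqref{model} and a function $\xi(t)$ such that $(T-t)\eta(\cdot+\xi(t),t)$ has a nonzero limit in $H^2$ as $t\uparrow T$.
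\item[(ii)] $\gamma\ne\frac7{48}$ and $\gamma_1^2<4\delta_1$.
\end{enumerate}
\end{theorem}

\section{Solitary Waves of the Cubic Equation}\label{s3}

In this section and the next, $0<p<2$. A \emph{pulse} is a nonzero solution of \eqref{ode} on $\R$ that tends to zero at $\pm\infty$. The goal is a pulse with $\int(Q')^3\ne0$ whose linearization has no kernel beyond that due to translation.

Set
$$a=\tfrac12\sqrt{2+p},\qquad b=\tfrac12\sqrt{2-p},\qquad \lambda=a+ib .$$
Then $a^2+b^2=1$, $0<b<\frac1{\sqrt2}<a<1$, and
$$M=D_+D_-,\qquad D_\pm=\partial_x^2\pm2a\partial_x+1 .$$
The origin is a saddle-focus of \eqref{ode}, with eigenvalues $\pm\lambda,\pm\bar\lambda$. Interpolation and \eqref{ode} show that, on any interval $I$ of length one where $|Q|\le2$,
\begin{equation}\label{interp}
\|Q^{(j)}\|_{L^\infty(I)}\le C_j\|Q\|_{L^\infty(I)},\qquad j\ge1 .
\end{equation}
A solution that tends to zero at one end therefore lies on the stable or unstable manifold, and decays there like $e^{-a|x|}$ along with its derivatives. On such a solution the first integral of \eqref{ode} vanishes:
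\begin{equation}\label{ham}
\mathcal H:=Q'Q'''-\tfrac12(Q'')^2-\tfrac p2(Q')^2+\tfrac12Q^2-\tfrac14Q^4=0 .
\end{equation}
Consequently,
\begin{equation}\label{crit}
(Q'')^2=Q^2\big(1-\tfrac12Q^2\big)\quad\text{wherever } Q'=0 .
\end{equation}
In particular, every pulse satisfies $|Q|\le\sqrt2$.

\subsection{Solutions that decay at $-\infty$}
Let $\phi(x)=e^{ax}\sin(bx)/b$, so that $D_-\phi=0$.

\begin{lemma}\label{tail}
For $0<\alpha\le\frac15$ there is a solution $Q_\alpha$ of \eqref{ode} on $(-\infty,0]$ with $Q_\alpha(-\infty)=Q_\alpha(0)=0$ and $Q_\alpha'(0)=\alpha$. The quotient $Q_\alpha/\alpha$ and its derivatives depend analytically on $\alpha\in[0,\frac15]$ in the supremum norm, and the quotient equals $\phi$ at $\alpha=0$. Moreover, $g=D_-Q_\alpha$ satisfies
\begin{equation}\label{tailest}
|g(0)|,\ |g'(0)|\le\frac\alpha{40},\qquad\text{and}\qquad \int_{-\infty}^0|Q_\alpha'|^3\,dx\le1.2\,\alpha^3 .
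\end{equation}
\end{lemma}

\begin{proof}
For $t\ge0$ let $k(t)=e^{-at}\sin(bt)/b$. Since $|k|\le te^{-at}$ and $|k'|\le(1+at)e^{-at}$,
$$\|k\|_{L^\infty}\le0.53,\quad\|k\|_{L^1}\le2,\quad\|k'\|_{L^\infty}\le1,\quad\|k'\|_{L^1}\le2.83 .$$
We solve
$$Q(x)=-\alpha k(-x)+\int_x^0k(y-x)g(y)\,dy,\qquad g(y)=\int_{-\infty}^yk(y-t)Q(t)^3\,dt .$$
These equations give $D_-Q=g$, $D_+g=Q^3$, $Q(0)=0$ and $Q'(0)=\alpha$. For $q=Q/\alpha$ they take the form $q=\phi+\alpha^2\mathcal T(q^3)$, where $\mathcal T$ has norm at most $4$ on the continuous functions on $(-\infty,0]$ that vanish at $-\infty$. The right-hand side maps the ball $\|q\|_{L^\infty}\le0.6$ into its interior, with Lipschitz constant below $0.2$. This gives existence and analyticity.

Now $\|Q^3\|_{L^\infty}\le0.00864\,\alpha$. Hence $|g|\le0.0173\,\alpha$, $|g'|\le\alpha/40$ and $|Q'|\le1.05\,\alpha$. Multiplying \eqref{ode} by $Q$ yields
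$$\int_{-\infty}^0\big((Q'')^2+p(Q')^2+Q^2-Q^4\big)\,dx=\alpha Q''(0)=\alpha\big(2a\alpha+g(0)\big)\le2.025\,\alpha^2 .$$
As $Q^2\le0.0144$, it follows that
$$\int_{-\infty}^0(Q')^2\,dx\le\frac12\int_{-\infty}^0\big((Q'')^2+Q^2\big)\,dx\le1.03\,\alpha^2 ,$$
and \eqref{tailest} is proved.
\end{proof}

Continue $Q_\alpha$ to its maximal interval of existence. We say that $Q_\alpha$ \emph{has an arch} if there are points $0<x_0<z$ with
$$Q_\alpha'>0\ \text{ on }[0,x_0),\qquad Q_\alpha'<0\ \text{ on }(x_0,z],\qquad Q_\alpha(z)=0 .$$
Its height is $m=Q_\alpha(x_0)$, which is at most $\sqrt2$ by \eqref{crit}. Its exit slope is $\sigma=-Q_\alpha'(z)$. Write $\rho=a/b>1$.

\begin{lemma}\label{height}
If $Q_\alpha$ has an arch, then $m\ge10\,\alpha\, e^{3\pi(\rho-1)/4}$. If $Q_\alpha$ has an arch, or is a global solution with $|Q_\alpha|\le\sqrt2$, then $\alpha<\frac17$.
\end{lemma}

\begin{proof}
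The solution of $MK=0$ with Cauchy data $(0,0,0,1)$ at $x=0$ is
$$K=\frac12\Big(\frac{\cosh ax\,\sin bx}{b}-\frac{\sinh ax\,\cos bx}{a}\Big),\qquad K'=\frac{\sinh ax\,\sin bx}{2ab}.$$
Comparison of Cauchy data gives
$$Q_\alpha(x)=\alpha\phi+g(0)(K'+2aK)+g'(0)K+\int_0^xK(x-y)Q_\alpha(y)^3\,dy .$$
Let $x_1=(\pi-\arcsin b)/b$. On $[0,x_1]$ we have $a\sin bx+b\cos bx\ge0$, and so $0\le K\le\phi/2$ and $0\le K'\le\phi/(4a)$. By \eqref{tailest}, the first three terms add up to at least $0.95\,\alpha\phi$. The integral is nonnegative as long as $Q_\alpha$ is. Hence $Q_\alpha\ge0.95\,\alpha\phi>0$ on $(0,x_1]$ for as long as $Q_\alpha$ exists. Finally,
$$0.95\,\phi(x_1)=0.95\,e^{ax_1}\ge0.95\,e^{3\pi\rho/4}\ge10\,e^{3\pi(\rho-1)/4}.$$
Both assertions follow, since $\sqrt2/10<\frac17$.
\end{proof}

Let $v$ be a solution of \eqref{ode} satisfying \eqref{ham}. Where $v'\ne0$, the ratios $r=v/v'$ and $n=v''/v'$ obey
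\begin{equation}\label{ric}
r'=1-rn,\qquad n'=\tfrac12\Big(p-n^2-\big(1-\tfrac12v^2\big)r^2\Big).
\end{equation}
Define positive constants by
$$b_*^2=\tfrac23b^2,\qquad a_*^2=a^2-\tfrac13b^2,\qquad\omega=a_*^2+b_*^2=1-b_*^2,\qquad q_*^2=2(1-\omega^2).$$

\begin{lemma}\label{exit}
{\rm(i)} An interval on which $v'\ne0$ and $|v|\le q_*$ has length at most $\pi/b_*$.

{\rm(ii)} If $Q_\alpha$ has an arch and $Q_\alpha''(z)\le0$, then $\sigma\ge3\alpha$.
\end{lemma}

\begin{proof}
If $|v|\le q_*$, then $1-\frac12v^2\ge\omega^2$. By \eqref{ric}, the functions $Y_\pm=\omega r\pm n$ then satisfy
$$Y_+'\le2a_*^2-\tfrac12Y_+^2,\qquad Y_-'\ge2b_*^2+\tfrac12Y_-^2 .$$
The second inequality gives (i).

For (ii), take $v(x)=Q_\alpha(z-x)$, so that $Y_+(0)\le0\le Y_-(0)$. Let $[0,x_*)$ be the largest interval on which $v'>0$ and $v<q_*$. There,
$$Y_+\le2a_*\tanh a_*x,\qquad Y_-\ge2b_*\tan b_*x,$$
and so $x_*\le\pi/(2b_*)$. Since $(\log v')'=\frac12(Y_+-Y_-)$, we obtain $v'\le\sigma\cosh a_*x\,\cos b_*x$. Integration gives
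$$\min(m,q_*)=v(x_*)\le\frac{\sigma b_*}{\omega}\cosh\frac{\pi a_*}{2b_*}.$$
Because $m\le\sqrt2$, the left side is at least $m\sqrt{1-\omega^2}=mb_*\sqrt{1+\omega}$. Also $\omega\ge\frac23$, and
$$\frac{a_*}{b_*}=\sqrt{\frac{3\rho^2-1}2}\le1+\frac32(\rho-1).$$
Lemma \ref{height} now yields
$$\sigma\ge\frac{0.86\,m}{\cosh(\pi/2)\,e^{3\pi(\rho-1)/4}}\ge\frac{8.6}{2.51}\,\alpha\ge3\alpha .\qedhere$$
\end{proof}

\subsection{An odd pulse}
For a solution with an arch and $0\le q<m$, let $S_\uparrow(q)$ and $S_\downarrow(q)$ be the values of $|Q_\alpha'|$ at the points of the rising and falling sides where $Q_\alpha=q$. Then
\begin{equation}\label{area}
\int_0^z(Q_\alpha')^3\,dx=-\int_0^m\big(S_\downarrow^2-S_\uparrow^2\big)\,dq .
\end{equation}

\begin{proposition}\label{odd}
There is an $\alpha_*\in(0,\frac17]$ such that $Q_{\alpha_*}$ is a pulse and $\int(Q_{\alpha_*}')^3\,dx<0$.
\end{proposition}

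\begin{proof}
\emph{Step 1: the shooting set.} Let $\mathcal S$ be the set of $\alpha\in(0,\frac15)$ for which $Q=Q_\alpha$ has an arch and
\begin{equation}\label{shoot}
Q''(x_0)<0,\qquad Q'''(x_0)<0,\qquad S_\downarrow>S_\uparrow\ \text{on }[0,m),\qquad Q''(z)<0 .
\end{equation}
When $d=-Q''(x_0)>0$, Taylor's formula gives
\begin{equation}\label{top}
S_\downarrow^2-S_\uparrow^2=-\tfrac43\,d\,Q'''(x_0)\Big(\frac{2(m-q)}d\Big)^{3/2}+O\big((m-q)^2\big).
\end{equation}
Having an arch that satisfies \eqref{shoot} is therefore stable under small $C^4$ perturbations vanishing at $x=0$. Thus $\mathcal S$ is open.

The function $\phi$ has an arch satisfying \eqref{shoot}. This follows from $\phi''=2a\phi'-\phi$ and its consequence $(\phi^2+(\phi')^2)'=4a(\phi')^2$. Since $Q_\alpha/\alpha\to\phi$ smoothly on compact sets, $\mathcal S$ contains all small $\alpha>0$. Put
$$\alpha_*=\sup\{\alpha:(0,\alpha]\subset\mathcal S\}.$$
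By Lemma \ref{height}, $\alpha_*\le\frac17$. By openness, $\alpha_*\notin\mathcal S$.

\emph{Step 2: the limit has an arch.} Write $Q=Q_{\alpha_*}$ and take $\alpha_j\uparrow\alpha_*$, with arches ending at $z_j$. By \eqref{interp}, the $Q_{\alpha_j}$ and their derivatives are uniformly bounded on $(-\infty,z_j]$.

Suppose that $z_j\to\infty$ along a subsequence. Then $Q$ is global, lies in $[0,\sqrt2]$ for $x\geq0$, and is eventually monotone. It converges to an equilibrium with $\mathcal H=0$, which can only be $0$. At a zero of $Q'$ far to the right, monotonicity would give $Q''=0$, and \eqref{crit} would give $Q=0$. Then $Q$ would vanish from there on, which is impossible. So $Q'\neq0$ for all large $x$, contrary to Lemma \ref{exit}(i).

We may thus assume that $z_j\to z$ and that the maximum points converge to some $x_0$. Then $Q(z)=0$, $Q'\ge0$ on $[0,x_0]$ and $Q'\le0$ on $[x_0,z]$. Lemma \ref{exit}(ii) gives $\sigma=-Q'(z)\ge3\alpha_*$. Hence $0<x_0<z$ and $Q>0$ on $(0,z)$.

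If $Q(x_0)=\sqrt2$, then $Q''(x_0)=0$ by \eqref{crit}, and $Q'''(x_0)=0$ because $x_0$ is a maximum. But then $Q''''(x_0)=\sqrt2>0$, which is impossible at a maximum. So $0<Q<\sqrt2$ on $(0,z)$, and by \eqref{crit} every critical point there is nondegenerate. It follows that $Q$ has an arch and $Q''(x_0)<0$.

\emph{Step 3: the limit is odd about $z$.} The other inequalities in \eqref{shoot} hold for $Q$ in non-strict form. If $Q'''(x_0)=0$, then $Q$ is even about $x_0$.

Suppose instead that $S_\downarrow(q)=S_\uparrow(q)$ for some $q\in(0,m)$. Since $S_\downarrow\geq S_\uparrow$, their derivatives agree at $q$ too. At the two points where $Q=q$, the values of $Q'$ are then opposite and those of $Q''$ are equal. By \eqref{ham}, the values of $Q'''$ are opposite. Uniqueness for \eqref{ode} makes $Q$ even about the midpoint, which must be $x_0$.

In either case $\sigma=\alpha_*$, contradicting $\sigma\ge3\alpha_*$. As $\alpha_*\notin\mathcal S$, the only remaining possibility is $Q''(z)=0$. Hence $Q$ is odd about $z$, and it is a pulse.

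\emph{Step 4: the sign of the integral.} Write $\alpha=\alpha_*$ and consider $0\le q\le\alpha/2$. On the rising side, $dS_\uparrow/dq=n$, where $n$ is as in \eqref{ric} with $v=Q$. Initially $n\le2a+\frac1{40}\le2.025$, and $n'<0$ whenever $n\ge2$. Therefore $S_\uparrow\le2.02\,\alpha$.

On the falling side take $v(x)=Q(z-x)$, so that $dS_\downarrow/dq=n$ and $n=0$ initially. As long as $n\ge-\frac1{10}$, we have $S_\downarrow\ge2.95\,\alpha$ and $0\le r\le\frac15$. If also $n\le0$, then \eqref{ric} gives $dn/dq\ge-1/(40S_\downarrow)$. So $n$ cannot reach $-\frac1{10}$ for $q\le\alpha/2$, and $S_\downarrow\ge2.95\,\alpha$ throughout.

Thus $S_\downarrow^2-S_\uparrow^2$ is at least $4\alpha^2$ on $[0,\alpha/2]$, and it is nonnegative on $[0,m)$. By \eqref{tailest} and \eqref{area},
$$\int_\R(Q')^3\,dx=2\int_{-\infty}^z(Q')^3\,dx\le2\big(1.2\,\alpha^3-2\alpha^3\big)<0 .\qedhere$$
\end{proof}

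\subsection{A nondegenerate pulse}
We do not need to decide whether $Q_{\alpha_*}$ is nondegenerate. A nondegenerate pulse can be assembled from two distant copies of it.

Equation \eqref{ode} is an analytic Hamiltonian system in the variables $(Q,Q',Q'',Q''')$, with Hamiltonian $\mathcal H$. We use Moser's theorem on the convergence of the normal form at a saddle-focus with two degrees of freedom (\cite{Mo,Ru}; see \cite{Le} for the real form). It provides real-analytic coordinates $(U,V)\in\mathbb C^2$ on a neighborhood $B=\{|U|,|V|<\delta\}$ of the origin in which, with $I=UV$,
\begin{equation}\label{moser}
U'=\Lambda(I)U,\qquad V'=-\Lambda(I)V,\qquad\Lambda(0)=\lambda .
\end{equation}
Here $\Lambda$ is real-analytic, and $\mathcal H=\operatorname{Re}(\lambda I)+O(|I|^2)$ is a real-analytic function of $I$ alone.

Take $\delta$ small and now put $r=\operatorname{Im}(\lambda I)$. On $\{\mathcal H=0\}\cap B$ we have $I=\iota(r)$, where $\iota$ is analytic and $\lambda\iota(r)=ir+O(r^2)$. Let $\Omega(r)$ be the value of $\operatorname{Im}\Lambda/\operatorname{Re}\Lambda$ at $\iota(r)$, so that $\Omega(0)=b/a>0$. Where $U\ne0$, put
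$$\vartheta=\arg U-\Omega(r)\log|U|\pmod{2\pi}.$$
By \eqref{moser}, two points of $\{\mathcal H=0,\ U\ne0\}\cap B$ lie on the same orbit segment in $B$ exactly when they have the same $(r,\vartheta)$.

\begin{proposition}\label{pulse}
There is a pulse $Q$ such that $\int(Q')^3\,dx\ne0$ and the kernel of $L=M-3Q^2$ in $H^4$ is spanned by $Q'$.
\end{proposition}

\begin{proof}
Suppose that $Q_{\bar\alpha}$ is a pulse. Choose $x_+$ so large that its orbit lies in $\{U=0\}\cap B$ for $x\ge x_+$. For small $t$, let $\Gamma(t)=(U(t),V(t))$ be the state of $Q_{\bar\alpha+t}$ at $x_+$. This curve is analytic, $U(0)=0$ and $V(0)\ne0$.

Call $\bar\alpha$ \emph{flat} if $U(t)\equiv0$ near $t=0$. The flat parameters form an open set, and all of them give pulses. If $\bar\alpha$ is not flat, then $r(t)=r(\Gamma(t))$ has a zero of some finite order $k\geq1$ at $t=0$. Since $U=\iota(r)/V$, on either side of $t=0$ we have
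\begin{equation}\label{spiral}
\vartheta(t)=-k\,\Omega(r(t))\log|t|+\text{an analytic function of }t .
\end{equation}
Thus $\vartheta(t)\to\infty$ and $|\vartheta'(t)|\to\infty$ as $t\to0$.

\emph{Step 1: $\alpha_*$ is not flat.} Otherwise, let $(\alpha_1,\alpha_2)$ be the largest interval of flat parameters containing $\alpha_*$. By Lemma \ref{height}, $\alpha_2\le\frac17$. On this interval, \eqref{moser} shows that $\alpha\mapsto Q_\alpha$ is a $C^1$ curve in $H^2$. It consists of critical points of $E(Q)-\frac14\int Q^4$, so this functional is constant along it. At a critical point its value is $\frac12E(Q)$. Hence the curve is bounded in $H^2$.

By \eqref{interp} and Fatou's lemma, $Q_{\alpha_2}$ is global and lies in $H^2$. It is therefore a pulse, and by maximality $\alpha_2$ is not flat. Apply \eqref{spiral} at $\bar\alpha=\alpha_2$. For any $\vartheta_0$ there are $t_j\uparrow0$ with $\vartheta(t_j)\equiv\vartheta_0$ modulo $2\pi$. On the corresponding orbit segments, the points with $|U|=\delta/2$ converge to the point with $|U|=\delta/2$, $V=0$ and $\vartheta=\vartheta_0$.

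Every solution on the unstable manifold is thus a limit of translates of pulses. It is then global and bounded by $\sqrt2$. For $Q_{1/5}$ this contradicts Lemma \ref{height}.

\emph{Step 2: gluing.} Take $\bar\alpha=\alpha_*$. The symmetry $Q(x)\mapsto-Q(-x)$ induces an analytic involution $\mathcal R$ of phase space. It preserves $\mathcal H$, reverses the flow, and exchanges $\{U=0\}$ and $\{V=0\}$ near the origin. Its linear part anticommutes with $(U,V)\mapsto(\lambda U,-\lambda V)$. As $\lambda$ is not real, that linear part is $(U,V)\mapsto(\mu V,U/\mu)$ for some complex $\mu\ne0$. Therefore
$$U\circ\mathcal R=\mu V+O\big(|V|(|U|+|V|)\big),\qquad V\circ\mathcal R=U/\mu+O\big(|U|(|U|+|V|)\big).$$
On $\{\mathcal H=0\}$ it follows that $r\circ\mathcal R=r\,(1+O(|U|+|V|))$.

If $x_+$ is large, $r(\mathcal R\Gamma(t))/r(t)$ thus has a positive limit at $t=0$. Taking $k$-th roots, we find an analytic change of parameter $\tilde t(t)$, with $\tilde t(0)=0$, for which
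$$\widetilde\Gamma(t)=\mathcal R\Gamma(\tilde t(t))\qquad\text{satisfies}\qquad r(\widetilde\Gamma(t))=r(t).$$
The curve $\Gamma$ lies on the global unstable manifold $W^u$, and $\widetilde\Gamma$ lies on the global stable manifold $W^s$. The angle $\tilde\vartheta(t)=\vartheta(\widetilde\Gamma(t))$ is analytic at $t=0$, since $U\neq0$ at $\widetilde\Gamma(0)$. By \eqref{spiral}, there are $t_j\downarrow0$ with
$$\vartheta(t_j)\equiv\tilde\vartheta(t_j)\pmod{2\pi},\qquad\vartheta'(t_j)\ne\tilde\vartheta'(t_j),\qquad r'(t_j)\ne0 .$$
The orbit through $\Gamma(t_j)$ passes through $\widetilde\Gamma(t_j)$, so $Q=Q_{\alpha_*+t_j}$ is a pulse.

Along the connecting segment, the differential of $(r,\vartheta)$ annihilates the direction of the flow. It maps the tangent planes of $W^u$ and $W^s$ onto the lines spanned by $(r',\vartheta')(t_j)$ and $(r',\tilde\vartheta')(t_j)$. These lines differ, so the planes meet only in the direction of the flow. Their intersection corresponds to the solutions of $Lh=0$ that decay at both ends. Hence $\ker L=\R Q'$.

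\emph{Step 3: the integral.} As $j\to\infty$, the part of the orbit before $\Gamma(t_j)$ and the part after $\widetilde\Gamma(t_j)$ each contribute
$$\int_{-\infty}^{x_+}(Q_{\alpha_*}')^3\,dx+o(1)$$
to $\int(Q')^3$. On the connecting segment, $|Q'|\le C(|U|+|V|)$, while $|V|$ decays and $|U|$ grows at an exponential rate of at least $a/2$. Its contribution is at most $C|\Gamma(0)|^3+o(1)$ in absolute value, with $C$ independent of $x_+$. Choosing first $x_+$ and then $j$ large, we obtain $\int(Q')^3<0$ from Proposition \ref{odd}.
\end{proof}

\section{Finite-time Blow-up}\label{s4}

Assume $\kappa\ne0$ and fix a pulse $Q$ as in Proposition \ref{pulse}. Replacing $Q$ by $-Q$ if necessary, we arrange that $\beta_0>0$ in \eqref{beta0}. A solution of \eqref{eq} is sought in the form
\begin{equation}\label{ansatz}
u(x,t)=A(\tau)Q(y)+h(y,\tau),\qquad y=x+\tau,\qquad\frac{d\tau}{dt}=A(\tau)^2 .
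\end{equation}
Since $J(Q^3)=Q'$, equation \eqref{eq} is equivalent to
\begin{equation}\label{heq}
h_\tau+h_y=J\big[3Q^2h+N(Q)+A^{-1}R_1(h)+A^{-2}R_2(h)\big]-A'Q,
\end{equation}
where
$$R_1(h)=3Qh^2+2N(Q,h)+PQ,\qquad R_2(h)=h^3+N(h)+Ph .$$
Note that $JR_2=\mathcal F$. We first solve \eqref{heq} up to an exponentially small error. At that accuracy, no information on the stability of the pulse is needed to pass to an exact solution.

\subsection{Weighted estimates}
For $0\le\theta\le\frac12$, let $w_\theta(y)=e^{y/2}$ for $y\le0$ and $w_\theta(y)=e^{\theta y}$ for $y\ge0$. Let $B_\theta$ be the space of $C^2$ functions with
$$\|f\|_\theta=\sup_y\frac{|f|+|f'|+|f''|}{w_\theta}<\infty .$$
These norms decrease as $\theta$ increases. We have $w_\theta w_{\theta'}\le w_{\theta+\theta'}$ and $w_\theta(y+y')\le e^{|y'|/2}w_\theta(y)$. Also $|G^{(j)}(y)|\le Ce^{-a|y|}$ for $j\le3$, and $a>\frac12$. Hence, with constants independent of $\theta,\theta'$ when $\theta+\theta'\le\frac12$,
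\begin{equation}\label{multi}
\begin{gathered}
\|fg\|_{\theta+\theta'}+\|M^{-1}N(f,g)\|_{\theta+\theta'}\le C\|f\|_\theta\|g\|_{\theta'},\\
\|M^{-1}f\|_\theta+\|M^{-1}Pf\|_\theta\le C\|f\|_\theta .
\end{gathered}
\end{equation}
The primitive $\partial^{-1}f(y)=\int_{-\infty}^yf$ satisfies
\begin{equation}\label{prim}
\|\partial^{-1}f\|_\theta\le(3+\theta^{-1})\|f\|_\theta,\qquad\theta>0 .
\end{equation}
Both $Q$ and $\partial^{-1}Q$ belong to $B_0$.

\begin{lemma}\label{inverse}
There is a linear map $\mathcal K:f\mapsto(h,\beta)$, independent of $\theta$ and bounded from $B_\theta$ to $B_\theta\times\R$ uniformly for $0\le\theta\le\frac12$, such that
$$h-M^{-1}(3Q^2h)+\beta\,\partial^{-1}Q=f,\qquad\beta=-\frac{\int(Q^3)'f\,dy}{\int Q^4\,dy}.$$
\end{lemma}

\begin{proof}
With this $\beta$, the function $\tilde f=f-\beta\,\partial^{-1}Q$ satisfies $\int3Q^2\tilde f\,Q'\,dy=0$. The operator $L$ is self-adjoint and Fredholm, with kernel $\R Q'$. So $Lk=3Q^2\tilde f$ has a unique solution $k\in H^4$ orthogonal to $Q'$, and $\|k\|_{H^4}\le C\|f\|_{1/2}$. The formula $k=G*\big(3Q^2(\tilde f+k)\big)$ then gives $\|k\|_0\le C\|f\|_{1/2}$. Take $h=\tilde f+k$.
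\end{proof}

\subsection{An approximate solution}
Let $\X$ be the space with norm
$$\|f\|_\X=\|e^{-y/4}f\|_{H^1}.$$
If $f\in B_{1/6}$, then $\|f\|_\X+\|f'\|_\X\le C\|f\|_{1/6}$.

\begin{proposition}\label{approx}
There exist $c,C>0$ and smooth maps $\beta:[1,\infty)\to\R$ and $H:[1,\infty)\to B_{1/6}$ such that
$$|\beta(A)-\beta_0|\le C/A,\qquad\|H(A)\|_0\le C,$$
and such that the residual
$$\mathcal E(A)=\beta H_A+H_y-J\big[3Q^2H+N(Q)+A^{-1}R_1(H)+A^{-2}R_2(H)\big]+\beta Q$$
satisfies $\|\mathcal E(A)\|_\X\le Ce^{-cA}$.
\end{proposition}

\begin{proof}
The equation $\mathcal E=0$ is the $y$-derivative of
\begin{equation}\label{int}
\begin{split}
H-M^{-1}(3Q^2H)+\beta\,\partial^{-1}Q={}&M^{-1}N(Q)-\beta\,\partial^{-1}H_A\\
&+M^{-1}\big[A^{-1}R_1(H)+A^{-2}R_2(H)\big].
\end{split}
\end{equation}
It suffices to solve \eqref{int} with an error $O(e^{-cA})$ in $B_{1/6}$.

\emph{Step 1: the leading term.} Apply $\mathcal K$ to $M^{-1}N(Q)\in B_0$. Since $M^{-1}(Q^3)'=Q'$, the scalar component is $-\int Q'N(Q)/\int Q^4$, which equals $\beta_0$ by \eqref{kappa}. Call the other component $H_0\in B_0$.

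\emph{Step 2: the correction.} Let $c>0$ be small, and put $\theta(\zeta)=\zeta/(24c)$ for $0\le\zeta\le c$. Let $\mathcal Y$ be the Banach space of functions $f(\zeta,y)$ for which $f,f_y,f_{yy}$ are continuous on $[0,c]\times\R$ and
$$\|f\|_{\mathcal Y}=\sup_{0\le\zeta\le c}\|f(\zeta,\cdot)\|_{\theta(\zeta)}<\infty .$$
For $f$ in $\mathcal Y$ or in $C[0,c]$, define
$$f^\sharp(A)=\int_0^ce^{-\zeta A}f(\zeta)\,d\zeta .$$
We look for $H=H_0+f^\sharp$ and $\beta=\beta_0+g^\sharp$, with $(f,g)\in\mathcal Y\times C[0,c]$. Then $-\partial^{-1}H_A=(\zeta\partial^{-1}f)^\sharp$. The weights were chosen so that, by \eqref{prim},
\begin{equation}\label{key}
\|\zeta\,\partial^{-1}f\|_{\mathcal Y}\le27c\,\|f\|_{\mathcal Y}.
\end{equation}

Insert $H$ and $\beta$ in the right side of \eqref{int}, subtract $M^{-1}N(Q)$, and expand. The result is a finite sum of multilinear expressions, with coefficients independent of $A$, in the quantities
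$$A^{-1},\qquad g^\sharp,\qquad f^\sharp,\qquad(\zeta\partial^{-1}f)^\sharp .$$
Define $\mathcal G(f,g)$ by replacing these with the functions $1$, $g$, $f$ and $\zeta\partial^{-1}f$ of $\zeta$, and replacing products with convolutions in $\zeta$. For example, $A^{-1}M^{-1}\big(3Q(f^\sharp)^2\big)$ becomes $M^{-1}(3Q\,(1\star f\star f))$, where
$$(f_1\star f_2)(\zeta)=\int_0^\zeta f_1(\zeta')f_2(\zeta-\zeta')\,d\zeta' .$$
The bilinear map $M^{-1}N$ is treated in the same way as a product.

Only two terms of $\mathcal G$ contain no convolution. One is $M^{-1}R_1(H_0)\in B_0$, which is independent of $\zeta$, $f$, $g$ and $c$. The other is $\beta_0\zeta\partial^{-1}f$, which is controlled by \eqref{key}. Since $\theta(\zeta)$ is additive, \eqref{multi} shows that each convolution contributes a factor $Cc$ to the norm.

Thus, on any fixed ball of $\mathcal Y\times C[0,c]$, the map $\mathcal G-M^{-1}R_1(H_0)$ has norm and Lipschitz constant $O(c)$ as a map into $\mathcal Y$. Let $\mathcal K$ act for each $\zeta$ separately; continuity in $\zeta$ is preserved by dominated convergence. Choosing the ball large and then $c$ small, we obtain a fixed point
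$$(f,g)=\mathcal K\,\mathcal G(f,g).$$
From now on $c$ is fixed.

\emph{Step 3: the error.} By linearity, the left side of \eqref{int} equals $M^{-1}N(Q)+\mathcal G(f,g)^\sharp$. A product of $n$ transforms is an integral over the cube $[0,c]^n$. The transform of the corresponding convolution is the same integral over $\{\zeta_1+\dots+\zeta_n\le c\}$. On the rest of the cube the exponential factor is at most $e^{-cA}$. Also, $A^{-1}-1^\sharp=e^{-cA}/A$.

Each term has at most three factors from $\mathcal Y$, and each of these is bounded in $B_{1/24}$. Hence \eqref{int} holds with an error $O(e^{-cA})$ in $B_{1/8}$. Clearly $|g^\sharp(A)|\le C/A$.

\emph{Step 4: a cut-off.} The functions $H$ and $H_A$ are bounded in $B_{1/24}$. For $0\le y\le24cA+1$ we have $e^{-\zeta A}w_{\theta(\zeta)}(y)\le e^{1/24}$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Then
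$$\widetilde H=\chi(y-24cA)\,H$$
is bounded in $B_0$, uniformly in $A$.

The difference $H-\widetilde H$ and its $A$-derivative are bounded in $B_{1/24}$ and supported in $y\ge24cA$. They are therefore $O(e^{-cA})$ in $B_{1/12}$. By \eqref{multi} and \eqref{prim}, replacing $H$ with $\widetilde H$ changes each term of \eqref{int} by $O(e^{-cA})$ in $B_{1/6}$. The pair $(\widetilde H,\beta)$ has all the required properties.
\end{proof}

\subsection{The exact solution}
Consider $\mathcal L=-\partial_y+J(3Q^2\,\cdot)$ on $\X$. The translation $f\mapsto f(\cdot-\tau)$ has norm $e^{-\tau/4}$ on $\X$. The operator $f\mapsto J(3Q^2f)$ is compact, because $J$ is smoothing and $Q$ decays. By Duhamel's formula, $e^{\mathcal L}$ is a compact perturbation of an operator of norm $e^{-1/4}$. Its spectrum outside the closed disc of that radius consists of isolated eigenvalues of finite multiplicity.

We may therefore fix
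$$0<\nu<\min\big(\tfrac14,\tfrac12c\beta_0\big)$$
so that $e^{\mathcal L}$ has no spectrum on the circle of radius $e^{-\nu}$. For $F\in C([0,\infty);\X)$, put
$$\tn F=\sup_{\tau\ge0}e^{\nu\tau}\|F(\tau)\|_\X .$$

\begin{lemma}\label{linear}
There is a finite-dimensional space $Z\subset C_c^\infty(\R)$ with the following property. Given $v_0\in\X$ and $F$ with $\tn F<\infty$, there is a $\psi\in Z$, depending linearly on $(v_0,F)$, such that the mild solution of
$$v_\tau=\mathcal Lv+F,\qquad v(0)=v_0+\psi,$$
satisfies $\tn v+\|\psi\|_{H^2}\le C(\|v_0\|_\X+\tn F)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the spectral projection of $e^{\mathcal L}$ for the exterior of the circle. It is real, has finite rank, and commutes with the group $e^{\tau\mathcal L}$. For some $\varepsilon>0$ and all $\tau\ge0$,
$$\|e^{\tau\mathcal L}(1-\Pi)\|\le Ce^{-(\nu+\varepsilon)\tau},\qquad\|e^{-\tau\mathcal L}\Pi\|\le Ce^{(\nu-\varepsilon)\tau}.$$
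As $C_c^\infty$ is dense in $\X$, it has a subspace $Z$ that $\Pi$ maps bijectively onto $\Pi\X$. Define $\psi\in Z$ by
$$\Pi\psi=-\Pi v_0-\int_0^\infty e^{-\tau'\mathcal L}\,\Pi F(\tau')\,d\tau' .$$
Then $\Pi v(\tau)=-\int_\tau^\infty e^{(\tau-\tau')\mathcal L}\,\Pi F(\tau')\,d\tau'$. The second bound above controls $\psi$ and $\Pi v$, and the first controls $(1-\Pi)v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $A_0$ be large, and let $A(\tau)$ solve $A'=\beta(A)$ with $A(0)=A_0$. Then $\frac12\beta_0\le A'\le2\beta_0$. Regarding $H$ and $\mathcal E$ as functions of $\tau$, we have
\begin{equation}\label{small}
\tn{\mathcal E}\le Ce^{-cA_0},\qquad\int_0^\infty A^{-2}\,d\tau\le\frac C{A_0}.
\end{equation}
By density, choose $v_0$ so that
$$A_0Q+H(A_0)+v_0\in C_c^\infty,\qquad\|v_0\|_\X+\|v_0\|_{H^2}\le e^{-cA_0}.$$
Put $\mathcal N(h)=A^{-1}JR_1(h)+A^{-2}\mathcal F(h)$. For $h=H+v$, equation \eqref{heq} reads
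$$v_\tau=\mathcal Lv+\mathcal N(h)-\mathcal N(H)-\mathcal E .$$

\emph{Step 1: a contraction.} For a constant $C_0\geq\sup_A\|H(A)\|_{W^{1,\infty}}$ to be chosen, let
$$\mathcal M=\Big\{h\in C([0,\infty);\X):\ \tn{h-H}\le1,\ \ \sup_\tau\|h(\tau)\|_{W^{1,\infty}}\le C_0\Big\}.$$
This set is complete for the metric $\tn{h_1-h_2}$. Given $h\in\mathcal M$, let $v$ be furnished by Lemma \ref{linear} with $F=\mathcal N(h)-\mathcal N(H)-\mathcal E$, and set $\Psi h=H+v$.

Below, $C_*$ denotes constants that may depend on $C_0$ but not on $A_0$. The operators $J$ and $J\partial_y^2$ are bounded on $\X$, and $J$ maps $e^{y/4}L^2$ into $\X$. Multiplication by a $W^{1,\infty}$ function is also bounded on $\X$. Hence, for $h_1,h_2\in\mathcal M$,
$$\|\mathcal N(h_1)-\mathcal N(h_2)\|_\X\le C_*A_0^{-1}\|h_1-h_2\|_\X .$$
For $A_0$ large, depending on $C_0$, it follows that
$$\tn{\Psi h-H}\le1,\qquad\|\psi\|_{H^2}\le1,\qquad\tn{\Psi h_1-\Psi h_2}\le\tfrac12\tn{h_1-h_2}.$$

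It remains to bound $\tilde h=\Psi h$ in $W^{1,\infty}$. Integration along characteristics gives
\begin{equation}\label{char}
\tilde h(y,\tau)=\tilde h(y-\tau,0)+\int_0^\tau\big(F_1+A^{-2}\mathcal F(h)\big)(y-\tau+\tau',\tau')\,d\tau',
\end{equation}
where
$$F_1=J\big[3Q^2\tilde h+N(Q)+A^{-1}R_1(h)\big]-A'Q .$$
Since $\|\tilde h\|_\X\le\|H\|_\X+1$, we have $|\tilde h|\le Ce^{y/4}$ with $C$ independent of $C_0$ and $A_0$. Every term of $F_1$ contains $Q$ or one of its derivatives, and $J\partial_y^2$ gains one derivative. Therefore
\begin{equation}\label{local}
|\partial_y^jF_1(y,\tau)|\le\big(C+C_*A_0^{-1}\big)e^{-|y|/2},\qquad j=0,1,2 .
\end{equation}
Also $\|\tilde h(0)\|_{W^{1,\infty}}\le C$ and $\|\mathcal F(h)\|_{W^{1,\infty}}\le C_*$. By \eqref{small}--\eqref{local},
$$\sup_\tau\|\tilde h(\tau)\|_{W^{1,\infty}}\le C_1+C_*A_0^{-1},$$
where $C_1$ depends on neither $C_0$ nor $A_0$. Fix $C_0\ge C_1+1$ and then take $A_0$ large. Now $\Psi$ is a contraction of $\mathcal M$, and its fixed point $h$ solves \eqref{heq} for all $\tau\ge0$.

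\emph{Step 2: regularity.} Define $u$ by \eqref{ansatz}, with $t=\int_0^\tau A^{-2}\,d\tau'$, and let $T=\int_0^\infty A^{-2}\,d\tau<\infty$. By \eqref{char},
\begin{equation}\label{duh}
u(t)=u(0)+\int_0^t\mathcal F(u(t'))\,dt',\qquad0\le t<T .
\end{equation}
The function $u$ is bounded in $W^{1,\infty}$ on compact subintervals of $[0,T)$. Its initial value $A_0Q+H(A_0)+v_0+\psi$ belongs to $C_c^\infty$.

By uniqueness in $W^{1,\infty}$, $u$ agrees with the $H^2$-solution having the same initial value while both exist. By \eqref{tame} and Gronwall's lemma, the latter exists on all of $[0,T)$. Since $\mathcal F$ maps $H^k$ to $H^{k+1}$, induction in \eqref{duh} gives $u\in C([0,T);H^k)$ for every $k$.

\emph{Step 3: asymptotics.} The function $y\mapsto\int_0^\tau e^{-|y-\tau'|/2}\,d\tau'$ has $L^2$-norm at most $4\sqrt\tau$. Thus \eqref{tame}, \eqref{char} and \eqref{local} give
$$\|h(\tau)\|_{H^2}\le\|h(0)\|_{H^2}+C\sqrt\tau+C\int_0^\tau A^{-2}\|h\|_{H^2}\,d\tau' .$$
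By Gronwall's lemma, $\|h(\tau)\|_{H^2}\le C(1+\sqrt\tau)\le C\sqrt A$. Next,
$$T-t=\int_{A}^\infty\frac{dA_1}{A_1^2\,\beta(A_1)}=\frac1{\beta_0A}+O(A^{-2}),\qquad\tau=\frac A{\beta_0}+O(\log A).$$
Hence $A=\big(\beta_0(T-t)\big)^{-1}+O(1)$ and $(T-t)\tau\to\beta_0^{-2}$. Returning to the variables of \eqref{model} proves the theorem, with
$$\Phi(x)=\frac{8\ell}{\beta_0}\,Q\Big(\frac x\ell\Big),\qquad\xi(t)=\frac{\delta_2}{\delta_1}\,t-\ell\tau .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $\gamma_1,\delta_1>0$ and $\gamma=\frac7{48}$, global well-posedness in $H^s$ is proved in \cite{BCPS} for $s\ge\frac32$ and in \cite[Theorem 1.1]{CP} for $1\le s<2$. For $\gamma\ne\frac7{48}$, uniqueness shows that the $H^s$-solution issuing from the datum of Theorem \ref{T1} is the solution constructed there. It is unbounded in $H^s$ on $[0,T)$.
\end{proof}

\begin{remark}
The rate in Theorem \ref{T1} is the slowest possible. The right side of \eqref{energy} is at most $C|\gamma-\frac7{48}|\,\|\eta\|_{H^2}^3$ in absolute value. Every $H^2$-solution with a finite maximal time $T$ therefore satisfies
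$$\|\eta(\cdot,t)\|_{H^2}\ge\frac{c(\gamma_1,\delta_1)}{|\gamma-\frac7{48}|\,(T-t)} .$$
For the solution above, $|\gamma-\frac7{48}|\,(T-t)\|\eta(\cdot,t)\|_{H^2}$ converges to a constant depending only on $\gamma_1$ and $\delta_1$.
\end{remark}

\section{Parameter Restrictions}\label{s5}

\subsection{The condition $\gamma_1^2<4\delta_1$}
When $p\ge2$, all pulses are even about some point. Symmetry results of this kind are well known (see \cite{AT,vdB}), and the short argument is included below.

\begin{proof}[Proof of Theorem \ref{T3}]
Theorem \ref{T1} shows that (ii) implies (i). For the converse, we use the normalized variables, with any $p>0$. Suppose that $(T-t)u(\cdot+\xi(t),t)\to\Phi\ne0$ in $H^2$. Then
$$E(u(t))=\frac{E(\Phi)+o(1)}{(T-t)^2},\qquad\frac d{dt}E(u(t))=\frac{\kappa\int(\Phi')^3+o(1)}{(T-t)^3}.$$
Integrating the second relation gives
\begin{equation}\label{balance}
\kappa\int(\Phi')^3\,dx=2E(\Phi)>0 .
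\end{equation}
In particular $\gamma\ne\frac7{48}$.

We next show that $\Phi$ is a multiple of a pulse. Let $t_j\uparrow T$ and $\varepsilon_j=T-t_j$, and put
$$v_j(x,\tau)=\varepsilon_j\,u\big(x+\xi(t_j),\,t_j+\varepsilon_j^2\tau\big).$$
Then $\partial_\tau v_j=J\big(v_j^3+\varepsilon_jN(v_j)+\varepsilon_j^2Pv_j\big)$ and $v_j(0)\to\Phi$ in $H^2$. On a short interval of $\tau$, the $v_j$ converge in $H^2$ to the solution of $v_\tau=J(v^3)$ with $v(0)=\Phi$.

By hypothesis, the distance from $v_j(\tau)$ to the set of translates of $\Phi$ tends to zero. This set is closed in $H^2$. Hence $v(\tau)=\Phi(\cdot+d(\tau))$, where $d(\tau)\to0$ as $\tau\to0$. Now $v(\tau)-\Phi=d(\tau)(\Phi'+o(1))$ in $L^2$, while $(v(\tau)-\Phi)/\tau\to J(\Phi^3)$. It follows that $J(\Phi^3)=c_0\Phi'$ for some constant $c_0$, that is, $c_0M\Phi=\Phi^3$. Multiplication by $\Phi$ shows that $c_0>0$. So $Q=\Phi/\sqrt{c_0}$ is a pulse.

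Suppose that $p\ge2$. Then $M=(\partial^2-\lambda_1^2)(\partial^2-\lambda_2^2)$ with $\lambda_1,\lambda_2>0$. The solution $K$ of $MK=0$ with Cauchy data $(0,0,0,1)$ is the convolution on $[0,\infty)$ of the two functions $\sinh(\lambda_iy)/\lambda_i$. Thus $K(y)\ge y^3/6$ for $y\ge0$.

Let $x_0$ be a critical point of $Q$, put $Q_\pm(y)=Q(x_0\pm y)$, and let $w=Q_+-Q_-$. Then $w(0)=w'(0)=w''(0)=0$ and $Mw=Ww$, where $W=Q_+^2+Q_+Q_-+Q_-^2\ge0$. Hence
$$w(y)=w'''(0)K(y)+\int_0^yK(y-y')W(y')w(y')\,dy' .$$
If $w'''(0)\ne0$, this gives $w(y)/w'''(0)\ge y^3/6$ for all $y\ge0$, although $w$ is bounded. So $w\equiv0$, and $Q$ is even about $x_0$. Then $\int(\Phi')^3=0$, contradicting \eqref{balance}. Therefore $p<2$.
\end{proof}

\subsection{The models derived from the water wave problem}
The coefficients produced by the derivation in \cite{BCPS} satisfy
$$\gamma_2=\frac16-\gamma_1,\qquad\gamma=\frac{5-18\gamma_1}{24},\qquad\delta_2=\delta_1+\frac{19}{360}-\frac{\gamma_1}6,$$
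with $\gamma_1$ and $\delta_1$ free. The Hamiltonian models are those with $\gamma_1=\frac1{12}$.

By Theorem \ref{T2}, within the region $\gamma_1>0$, $\delta_1>\frac14\gamma_1^2$, the globally well-posed models are exactly those on the half-line $\gamma_1=\frac1{12}$. In particular, for a Hamiltonian model with $\delta_1>\frac1{576}$, every sufficiently small nonzero change of $\gamma_1$ destroys global well-posedness.

\section{Concluding Remarks}\label{s6}

When $\gamma_1^2<4\delta_1$, the condition $\gamma=\frac7{48}$ is necessary as well as sufficient for global well-posedness of \eqref{model}. This supports the recommendation in \cite{BCPS} to use the Hamiltonian members of the family. The singular solutions have large amplitude, so they do not bear on the accuracy of the models in the regime for which they were derived.

Two questions remain. For $\gamma\ne\frac7{48}$ and $\gamma_1^2\ge4\delta_1$, Theorem \ref{T3} excludes the mechanism found here, but we have proved neither global existence nor blow-up. For $\gamma\ne\frac7{48}$, we also do not know whether all sufficiently small data give global solutions.

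\end{document}
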